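\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\mm}{\mathfrak m}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Extremal bi-Cohen-Macaulay ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Herzog-Rahimi classification of inseparable bi-Cohen-Macaulay graphs in two directions. A bi-Cohen-Macaulay ideal of height $c$ and degree $d$ involves at most $c+d-2+\binom{c+d-2}{d-1}$ variables, and we classify the ideals which attain this bound. For $d=2$ they are given by trees. For $c,d\geq 3$ there is exactly one, except for $c=d=3$ where there are two, and they disprove a conjecture of Fl{\o}ystad and Vatne. We also find the sharp bound for all Cohen-Macaulay monomial ideals of given height and regularity, and we classify all inseparable graphs with linear resolution by weighted trees.
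\end{abstract}

\maketitle

\section*{Introduction}

A squarefree monomial ideal $I$ is {\em bi-Cohen-Macaulay} (bi-CM) when both $I$ and its Alexander dual $I^\vee$ are Cohen-Macaulay. The notion is due to Fl{\o}ystad and Vatne \cite{FV}. The graded Betti numbers of such an ideal depend only on its height $c$ and on the common degree $d$ of its generators. The number $n(I)$ of variables occurring in the generators is not determined by $c$ and $d$. A {\em separation}, which splits one variable into two, keeps $c$ and $d$ and raises $n(I)$ by one.

For $d=2$, Herzog and Rahimi \cite[Theorem 4.4]{HR} proved that the inseparable bi-CM ideals are the edge ideals of certain graphs $G_T$, one for each tree $T$ with $c$ edges. Since $G_T$ has $2c$ vertices, their theorem has three parts: one has $n(I)\leq 2c$, the cases of equality correspond to trees, and equality is the same as inseparability. The purpose of this paper is to determine what becomes of these three statements in arbitrary degree, and what remains true when only one of $I$ and $I^\vee$ is Cohen-Macaulay.

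The trees reappear in the work of Fl{\o}ystad and Orlich \cite{FO} on stacked simplicial complexes. In higher degree, Almousa, Fl{\o}ystad and Lohne \cite{AFL} described the polarizations of $(x_1,\ldots,x_c)^d$, and Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM} showed that they define balls. These polarizations are inseparable bi-CM ideals in $cd$ variables. Fl{\o}ystad and Vatne \cite[Conjecture 1]{FV} had conjectured that $n(I)\leq cd$ for every bi-CM ideal. They proved this for $d=2$, and showed that some bound in terms of $c$ and $d$ exists.

Section~\ref{prelim} collects properties of the last step of the resolution of $I$. In Section~\ref{bounds} we use them to show that the sharp bound is
\[
n(I)\leq N(c,d)=c+d-2+\binom{c+d-2}{d-1},
\]
see Theorem~\ref{bicmbound}. This number exceeds $cd$ whenever $c,d\geq 3$, so the conjecture is false in all these cases. In Theorem~\ref{cmbound} we drop the hypothesis on $I^\vee$ and obtain the sharp bound for all Cohen-Macaulay ideals of height $c$ and regularity $d$. For $c\geq d$ it is again $N(c,d)$. The dual statement extends a bound of H\`a and Hibi \cite{HaH} for edge ideals to ideals with linear resolution of any degree.

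We call a bi-CM ideal {\em extremal} if $n(I)=N(c,d)$. In Section~\ref{class} we prove that for $c,d\geq 3$ the extremal ideals are one ideal $L_{c,d}$ and, if $c=d=3$, one further ideal $Q$ built from a pentagon. The set system behind $L_{c,d}$ is not new: it is that of Wegener's monotone address function \cite{W}, and similar hypergraphs occur in the work of Tuza \cite{Tu}.

In Section~\ref{main} we remove the Cohen-Macaulay hypothesis from the theorem of Herzog and Rahimi: the inseparable graphs with linear resolution correspond bijectively to weighted trees (Theorem~\ref{graphs}). The proof follows their method, with the relation trees of Bruns and Herzog \cite{BH1} and the generic matrices of Naeem \cite{N}. The main result, Theorem~\ref{maintheorem}, then lists the extremal ideals for all $c$ and $d$, and shows that extremal and inseparable are equivalent precisely when $c=2$ or $d=2$. For $c,d\geq 3$ we do not classify the inseparable bi-CM ideals which are not extremal.

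\section{Preliminaries and the last shifts of bi-Cohen-Macaulay ideals}
\label{prelim}

Throughout, $K$ is a field, $S=K[x_1,\ldots,x_n]$, and $c,d\geq 2$ are integers. Extending the field does not affect our statements, so we assume that $K$ is infinite. We refer to \cite{BH} and \cite{HH} for standard facts.

For a set $X$ of variables, $x_X$ denotes their product. We write $X+y$ for $X\cup\{y\}$ and $X-y$ for $X\setminus\{y\}$. Let $I\subset S$ be a squarefree monomial ideal. A {\em generator} of $I$ is a set $U$ such that $x_U$ is a minimal generator of $I$. A {\em cover} is a set which meets every generator. The minimal covers of $I$ are the generators of $I^\vee$. The union of the generators is the {\em support} $\supp I$, and $n(I)=|\supp I|$. One has $\supp I=\supp I^\vee$. Two ideals are {\em isomorphic} if a bijection between their supports matches their generators.

By the theorem of Eagon and Reiner \cite{ER}, $I$ has a $d$-linear resolution if and only if $I^\vee$ is Cohen-Macaulay of height $d$. Thus $I$ is bi-CM of height $c$ and degree $d$ if and only if it is Cohen-Macaulay of height $c$ with $d$-linear resolution. In that case $I^\vee$ is bi-CM of height $d$ and degree $c$.

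\medskip
Let $I$ be Cohen-Macaulay of height $c$ with $\reg I\leq d$. The basis elements of the minimal multigraded free resolution of $S/I$ have squarefree multidegrees. We regard these as sets of variables and call them {\em shifts}. The shifts $F_1,\ldots,F_t$ in homological degree $c$, listed with multiplicity, are the {\em last shifts} of $I$.

\begin{Lemma}
\label{contained}
Every generator of $I$ is contained in a last shift. In particular, $\supp I=F_1\cup\cdots\cup F_t$.
\end{Lemma}

\begin{proof}
The dual of the resolution is a minimal free resolution of $\omega=\Ext^c_S(S/I,S)$. By exactness and minimality, the dual differential does not kill any dual basis element in homological degree $i<c$. Hence each shift in homological degree $i<c$ is contained in a shift in homological degree $i+1$. Finally, every shift is a union of generators.
\end{proof}

The module $\omega$ has minimal generators $e_1,\ldots,e_t$ belonging to $F_1,\ldots,F_t$, and one defining relation for each basis element in homological degree $c-1$. If $e_j$ occurs in a relation with shift $W$, then $W\subsetneq F_j$. We say that a generator or relation of $\omega$ with shift $X$ has {\em level} $|X|-c$. The levels of the $e_j$ lie between $0$ and $d-1$.

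Reducing $S/I$ modulo a maximal regular sequence of linear forms gives an Artinian ring $B=R/J$ with $B_d=0$, where $R$ is a polynomial ring in $c$ variables. The module $M=\omega\otimes_SR$ is isomorphic to $\Hom_K(B,K)$. Its part of level $i$ is $M_i=B_i^*$, and linear forms lower the level by one.

For $0\leq i\leq d-1$, let $\Gamma_i$ be the graph whose vertices are the indices $j$ with $e_j$ of level $\geq i$. Two vertices $j$ and $l$ are adjacent if $e_j$ and $e_l$ occur in a common relation of level $\geq i$. For a connected component $C$ of $\Gamma_i$, let $M_i(C)$ be the part of level $i$ of $\sum_{j\in C}Re_j\subset M$.

\begin{Lemma}
\label{splitting}
One has $M_i=\bigoplus_C M_i(C)$, where $C$ runs over the components of $\Gamma_i$, and all summands are non-zero. In particular, $\Gamma_0$ is connected.
\end{Lemma}

\begin{proof}
Only generators and relations of level $\geq i$ contribute to $M_i$, and each such relation involves a single component. This gives the direct sum. If $e_j$ has level $s\geq i$, then it is a non-zero linear form on $B_s=R_{s-i}B_i$, so that $R_{s-i}e_j\neq 0$. The last assertion holds because $\dim_K M_0=1$.
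\end{proof}

We now specialize to bi-CM ideals, and put
\[
b=\binom{c+d-2}{d-1}.
\]

\begin{Proposition}
\label{lastshifts}
Let $I$ be a bi-CM ideal of height $c$ and degree $d$.
\begin{enumerate}
\item[{\em (a)}] The ideal $I$ has $\binom{c+d-1}{d}$ generators and $b$ last shifts, each with $c+d-1$ elements. The last shifts can be ordered so that each $F_j$ with $j\geq 2$ shares at least $c+d-2$ elements with an earlier one.
\item[{\em (b)}] The ideals $I$ and $I^\vee$ have the same last shifts. In particular, every minimal cover of $I$ is contained in a last shift of $I$.
\item[{\em (c)}] Each variable $x$ lies in the same number $m(x)$ of generators, of minimal covers, and of last shifts.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) The ideal $J$ is generated in degree $d$ and $B_d=0$, so $J=\mm_R^d$. This gives the two Betti numbers. As the resolution is linear, the last shifts have $c+d-1$ elements, and the shifts of all relations of $\omega$ have $c+d-2$ elements. The ordering exists because $\Gamma_0$ is connected.

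(b) Let $f_I=\sum(-1)^ix_X\in\mathbb Z[x_1,\ldots,x_n]$. The sum runs over the basis elements of the minimal resolution of $I$, where $X$ is the shift and $i\in\{0,\ldots,c-1\}$ is the homological degree, so that $|X|=d+i$. Take the Euler characteristic of the resolution in a squarefree multidegree $Y$. It shows that the value of $f_I$ at the indicator vector of $Y$ is $1$ if $x_Y\in I$, and $0$ otherwise. Now $x_Y\in I^\vee$ if and only if the complement of $Y$ contains no generator of $I$. A multilinear polynomial is determined by its values on $\{0,1\}^n$, and hence
\begin{equation}
\label{duality}
f_{I^\vee}(x_1,\ldots,x_n)=1-f_I(1-x_1,\ldots,1-x_n).
\end{equation}
Comparing the terms of degree $c+d-1$ gives the first assertion. The second follows from Lemma~\ref{contained} applied to $I^\vee$.

(c) Let $b_i$ be the number of shifts of $I$ in homological degree $i$ which contain $x$. Setting all variables equal to $z$ in $\partial f_I/\partial x$ gives
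\[
g(z)=\sum_{i=0}^{c-1}(-1)^ib_iz^{d-1+i}.
\]
By (\ref{duality}), the corresponding polynomial for $I^\vee$ is $g(1-z)$, and this polynomial is divisible by $z^{c-1}$. Therefore $g(z)=mz^{d-1}(1-z)^{c-1}$ for some integer $m$. It follows that $b_0=b_{c-1}=m$. The coefficient of $z^{c-1}$ in $g(1-z)$ is also $m$, and it counts the minimal covers containing $x$.
\end{proof}

\section{The number of variables of a Cohen-Macaulay ideal}
\label{bounds}

We begin with the examples which will make our bounds sharp.

\begin{Example}
\label{examples}
Let $1\leq k\leq d$, and let $W$ be a set of $c+k-2$ variables. For each $(k-1)$-subset $A$ of $W$, let $y_A$ be a product of $d-k+1$ new variables, where no new variable is used twice. Put
\[
L_{c,d}^{(k)}=(x_U\colon U\subset W,\ |U|=k)+(x_Ay_A\colon A\subset W,\ |A|=k-1).
\]
This ideal involves $c+k-2+(d-k+1)\binom{c+k-2}{k-1}$ variables. We write $L_{c,d}$ for $L_{c,d}^{(d)}$. In this case each $y_A$ is a variable, and $n(L_{c,d})=N(c,d)$.

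With indices modulo $5$, we further put
\[
Q=(x_{i-1}x_ix_{i+1},\ x_ix_{i+1}y_i\colon i=1,\ldots,5).
\]
Here $n(Q)=10=N(3,3)$.
\end{Example}

\begin{Proposition}
\label{arecm}
\begin{enumerate}
\item[{\em (a)}] The ideal $L_{c,d}^{(k)}$ is Cohen-Macaulay of height $c$ and regularity $d$.
\item[{\em (b)}] The ideal $L_{c,d}$ is bi-CM, and it remains bi-CM of height $c$ and degree $d$ if some of the variables $y_A$ are identified with each other.
\item[{\em (c)}] The ideal $Q$ is bi-CM of height $3$ and degree $3$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $\projdim S/I\leq c$ and $\reg I\leq d$. Let $u$ be a monomial of degree $d$ such that $I:u$ is generated by at most $c-1$ variables. The exact sequence
\[
0\to (S/(I:u))(-d)\to S/I\to S/(I,u)\to 0
\]
shows that $(I,u)$ satisfies the same two inequalities.

(a) The ideal $(x_U\colon U\subset W,\ |U|=k)$ is Cohen-Macaulay of height $c-1$ with $k$-linear resolution. Add the monomials $x_Ay_A$ in any order. Each colon ideal is generated by the $c-1$ variables in $W\setminus A$, because these variables belong to it and every earlier generator contains one of them. So the two inequalities hold for $L_{c,d}^{(k)}$. A cover contains at least $c-1$ elements of $W$. If it meets $W$ in exactly $W\setminus A$ with $|A|=k-1$, then it also contains a variable dividing $y_A$. Hence the height is at least $c$, and (a) follows.

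(b) The argument for (a) did not use that the $y_A$ are distinct. For $k=d$ all generators have degree $d$, so the resolution is linear.

(c) Start with $x_1x_2x_3$ and add $x_2x_3x_4$, $x_3x_4x_5$, $x_4x_5x_1$, $x_5x_1x_2$. The colon ideals are $(x_1)$, $(x_2)$, $(x_3)$, $(x_3,x_4)$. Then add the monomials $x_ix_{i+1}y_i$, with colon ideals $(x_{i-1},x_{i+2})$. Thus $Q$ has a linear resolution and $\projdim S/Q\leq 3$. Two variables meet at most four of the five generators $x_ix_{i+1}y_i$, so the height is $3$.
\end{proof}

\begin{Theorem}
\label{bicmbound}
The following conditions on an integer $\nu$ are equivalent:
\begin{enumerate}
\item[{\em (a)}] there is a bi-CM ideal $I$ of height $c$ and degree $d$ with $n(I)=\nu$;
\item[{\em (b)}] $c+d-1\leq \nu\leq N(c,d)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b): Order the last shifts as in Proposition~\ref{lastshifts}(a). The first has $c+d-1$ elements, and each of the other $b-1$ contains at most one new element. Now apply Lemma~\ref{contained}.

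(b)$\Rightarrow$(a): Use Proposition~\ref{arecm}(b), leaving $\nu-(c+d-2)$ distinct variables among the $y_A$.
\end{proof}

The difference
\begin{equation}
\label{difference}
N(c,d)-cd=b-1-(c-1)(d-1)
\end{equation}
counts the $(d-1)$-subsets of a $(c+d-2)$-set which have at least two elements outside a fixed $(d-1)$-subset. It is therefore positive exactly when $c,d\geq 3$.

In the notation of \cite{FV}, a bi-CM simplicial complex has {\em type} $(n,r,s)$ if it lives on $[n]$ and its Stanley-Reisner ideal has degree $r+1$ and height $s-r$. The complex is not a cone if and only if all $n$ variables lie in the support of this ideal.

\begin{Corollary}
\label{cones}
Let $1\leq r\leq s-2$. A bi-CM complex of type $(n,r,s)$ which is not a cone exists if and only if
\[
s\leq n\leq s-1+\binom{s-1}{r}.
\]
In particular, the bound $n\leq (r+1)(s-r)$ of {\em \cite[Conjecture 1]{FV}} fails whenever $2\leq r\leq s-3$.
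\end{Corollary}

Conjecture 2 of \cite{FV}, on coherent sheaves, implies Conjecture 1, so it fails as well.

\medskip
We next give up the linear resolution. Put $h_i=\dim_KR_i=\binom{c+i-1}{i}$. We need a linear form of Macaulay's bound on the growth of Hilbert functions.

\begin{Lemma}
\label{macaulay}
Let $i\geq 0$, let $E\subset R_{i+1}^*$ be a subspace of dimension $q\geq 1$, and let $p$ be the dimension of $R_1E\subset R_i^*$. Then there exists $\lambda\in[0,1]$ with
\[
p=1-\lambda+\lambda h_i\quad\text{and}\quad q\leq 1-\lambda+\lambda h_{i+1}.
\]
\end{Lemma}

\begin{proof}
For $i=0$ take $\lambda=1$. For $i\geq 1$ put $\lambda=(p-1)/(h_i-1)$. The annihilator of $E$ is a graded ideal of $R=K[z_1,\ldots,z_c]$ of codimension $p$ in degree $i$ and $q$ in degree $i+1$. By Macaulay's theorem there is a lexsegment ideal $L$ with the same Hilbert function.

Let $O$ be the set of monomials $w$ in $z_1,\ldots,z_{c-1}$ of degree at most $i+1$ with $wz_c^{i+1-\deg w}\notin L$. Then $O$ is closed under taking divisors, it has $q$ elements, and at most $p$ of them have degree $\leq i$. Let $o_j$ be the number of elements of $O$ of degree $j$, and let $g_j$ be the number of all monomials of degree $j$ in $z_1,\ldots,z_{c-1}$.

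Count the pairs $(w,z_l)$ with $\deg w=j$ and $wz_l\in O$, each weighted by the exponent of $z_l$ in $wz_l$. This gives $(j+1)o_{j+1}\leq (j+c-1)o_j$. Since $(j+1)g_{j+1}=(j+c-1)g_j$, the ratios $o_j/g_j$ are non-increasing. Consequently
\[
\frac{q-1}{h_{i+1}-1}=\frac{o_1+\cdots+o_{i+1}}{g_1+\cdots+g_{i+1}}\leq \frac{o_1+\cdots+o_{i}}{g_1+\cdots+g_{i}}\leq\lambda. \qedhere
\]
\end{proof}

\begin{Theorem}
\label{cmbound}
Let $I$ be a Cohen-Macaulay squarefree monomial ideal of height $c$ with $\reg I\leq d$.
\begin{enumerate}
\item[{\em (a)}] One has
\[
n(I)\leq \max_{1\leq k\leq d}\left\{c+k-2+(d-k+1)\binom{c+k-2}{k-1}\right\},
\]
and this bound is attained for all $c$ and $d$.
\item[{\em (b)}] If $c\geq d$, then the bound equals $N(c,d)$, and every ideal attaining it is bi-CM of degree $d$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Sharpness follows from Proposition~\ref{arecm}(a). For the inequality, define $\mu_{d-1}=1$ and
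\begin{equation}
\label{mu}
\mu_i=\max\left\{1+\mu_{i+1},\ \frac{1+\mu_{i+1}h_{i+1}}{h_i}\right\}\quad\text{for } 0\leq i\leq d-2.
\end{equation}
For a component $C$ of $\Gamma_i$, put $V(C)=\bigcup_{j\in C}F_j$ and $\varepsilon_i(C)=|V(C)|-(c+i-1)$. We prove by descending induction on $i$ that
\begin{equation}
\label{claim}
\varepsilon_i(C)\leq \mu_i\dim_KM_i(C).
\end{equation}

If $e_j$ has level exactly $i$, then it occurs in no relation of level $\geq i$. So $C=\{j\}$ is a component with $\varepsilon_i(C)=1$, and (\ref{claim}) holds by Lemma~\ref{splitting}. This includes the case $i=d-1$.

Every other component $C$ of $\Gamma_i$ is a union of components $C_1,\ldots,C_r$ of $\Gamma_{i+1}$. Order them so that each $C_s$ with $s\geq 2$ is joined to an earlier one by a relation of level $\geq i$. The shift of this relation shows that $V(C_s)$ has at least $c+i$ elements in common with $V(C_1)\cup\cdots\cup V(C_{s-1})$. Hence $\varepsilon_i(C)\leq 1+\sum_s\varepsilon_{i+1}(C_s)$.

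Apply Lemma~\ref{macaulay} to $E=\bigoplus_sM_{i+1}(C_s)\subset B_{i+1}^*\subset R_{i+1}^*$, for which $R_1E=M_i(C)$. With the induction hypothesis we obtain
\begin{equation}
\label{chain}
\varepsilon_i(C)\leq 1+\mu_{i+1}q\leq (1-\lambda)(1+\mu_{i+1})+\lambda(1+\mu_{i+1}h_{i+1})\leq\mu_ip.
\end{equation}
This proves (\ref{claim}). For $i=0$, Lemmas~\ref{contained} and~\ref{splitting} now give $n(I)\leq c-1+\mu_0$.

It remains to compute $\mu_0$. Since $h_{i+1}-h_i=h_i(c-1)/(i+1)$, the second term in (\ref{mu}) is at least the first if and only if
\begin{equation}
\label{switch}
\mu_{i+1}\,\frac{c-1}{i+1}\geq 1-\frac{1}{h_i}.
\end{equation}
When $i$ decreases, the left side increases and the right side decreases. So there is a $k\in\{1,\ldots,d\}$ such that (\ref{switch}) holds exactly for $i\leq k-2$. Then $\mu_{k-1}=d-k+1$, and $\mu_ih_i=1+\mu_{i+1}h_{i+1}$ for $i\leq k-2$. Therefore $\mu_0=k-1+(d-k+1)h_{k-1}$, as required.

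(b) If $c\geq d$, then (\ref{switch}) is strict for all $i\leq d-2$. Hence $k=d$, the bound is $N(c,d)$, and $\mu_i>1+\mu_{i+1}$ for $i\leq d-2$.

Suppose that equality holds in (\ref{claim}) for a component $C$ of $\Gamma_i$ with $i\leq d-2$. As $\mu_i>1$, it does not consist of one generator of level $i$. Equality in (\ref{chain}) then forces $\lambda=1$ and $q=h_{i+1}$, as well as equality in (\ref{claim}) for each $C_s$. If $n(I)=N(c,d)$, we may apply this successively for $i=0,\ldots,d-2$, and we find $\dim_KB_{d-1}=h_{d-1}$. Thus $J=\mm_R^d$, and $I$ has a $d$-linear resolution.
\end{proof}

Polarization preserves height and graded Betti numbers, and it does not decrease the number of variables. So the bounds hold for arbitrary monomial ideals too. The Eagon-Reiner theorem and Terai's formula $\projdim S/I=\reg I^\vee$ give the following dual statement.

\begin{Corollary}
\label{linearbound}
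Let $I$ be a squarefree monomial ideal with $d$-linear resolution and $\projdim S/I=p\geq 2$. Then
\[
n(I)\leq \max_{1\leq k\leq p}\left\{d+k-2+(p-k+1)\binom{d+k-2}{k-1}\right\},
\]
and this bound is attained for all $d$ and $p$.
\end{Corollary}

For $d=2$ the bound is $\lfloor (p+2)^2/4\rfloor$. In that degree it is known for all graphs, see \cite{HaH}.

\section{The classification of extremal bi-CM ideals for $c,d\geq 3$}
\label{class}

In this section $I$ is a bi-CM ideal of height $c\geq 3$ and degree $d\geq 3$. A variable $v$ is called {\em private} if $m(v)=1$. By Proposition~\ref{lastshifts}(c), it then lies in exactly one generator $U_v+v$, one minimal cover $C_v+v$, and one last shift. Here $|U_v|=d-1$ and $|C_v|=c-1$.

\begin{Lemma}
\label{private}
Let $v$ be a private variable.
\begin{enumerate}
\item[{\em (a)}] The last shift containing $v$ is the disjoint union of $U_v$, $C_v$ and $\{v\}$.
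\item[{\em (b)}] For $t\in C_v$ the set $U_v+t$ is a generator. For $s\in U_v$ the set $C_v+s$ is a minimal cover.
\item[{\em (c)}] If $w$ is a private variable in another last shift, then $U_v\neq U_w$ and $C_v\neq C_w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $C_v+v$ is a minimal cover, some generator meets it only in $v$. So $U_v\cap C_v=\emptyset$. Both $U_v+v$ and $C_v+v$ lie in the last shift containing $v$, and their union has $c+d-1$ elements.

(b) Suppose that the $d$-set $U_v+t$ is not a generator. Then its complement contains a minimal cover. This cover meets $U_v+v$, so it contains $v$ and equals $C_v+v$. This is impossible because $t\in C_v$. The second assertion is the first one for $I^\vee$.

(c) By (a) we have $v\notin C_w$ and $w\notin U_v$. As $U_v+v$ meets $C_w+w$, it follows that $U_v\cap C_w\neq\emptyset$. But $U_v\cap C_v=U_w\cap C_w=\emptyset$.
\end{proof}

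\begin{Lemma}
\label{pivot}
Assume that $I$ is extremal and not isomorphic to $L_{c,d}$. Then there exist a last shift $F$ and a variable $a\in F$ such that
\begin{enumerate}
\item[{\em (i)}] $2\leq m(a)<b$;
\item[{\em (ii)}] every other last shift containing $a$ has the form $F-g+v$, where $g\in F-a$ and $v\notin F$ is private.
\end{enumerate}
\end{Lemma}

\begin{proof}
Order the last shifts as in Proposition~\ref{lastshifts}(a). Since $I$ is extremal, each $F_j$ with $j\geq 2$ contains exactly one variable $z_j$ outside $F_1\cup\cdots\cup F_{j-1}$. The set $W_j=F_j-z_j$ lies in an earlier last shift. We observe:
\begin{equation}
\label{descend}
\text{if $2\leq l'<l$, $z_{l'}$ is private and $W_l\subset F_{l'}$, then $W_l=W_{l'}$.}
\end{equation}

Suppose first that some $z_j$ is not private. Take the largest such $j$, and put $F=F_j$ and $a=z_j$. Then (i) holds, because $a\notin F_1$. If $a\in F_l$ with $l\neq j$, then $l>j$, the variable $z_l$ is private, and $a\in W_l$. Any last shift containing $W_l$ has index at least $j$. So (\ref{descend}) and induction on $l$ give $W_l\subset F$. This proves (ii).

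Suppose now that $z_2,\ldots,z_b$ are private. The same induction gives $W_l\subset F_1$ for all $l\geq 2$. If $W_l\neq W_2$ for some $l$, put $F=F_1$ and let $a$ be the element of $F_1\setminus W_2$. Then $a\in F_l$ and $a\notin F_2$, so (i) and (ii) hold.

In the remaining case all last shifts contain one set $W$ with $c+d-2$ elements. They are the sets $W+z$ for $b$ distinct private variables $z$. By Lemma~\ref{private}(c) the sets $U_z$ are distinct, so they are all the $(d-1)$-subsets of $W$. By Lemma~\ref{private}(b) every $d$-subset of $W$ is a generator. We have now found $b+\binom{c+d-2}{d}=\binom{c+d-1}{d}$ generators, which is all of them. Hence $I\cong L_{c,d}$, contrary to the assumption.
\end{proof}

\begin{Theorem}
\label{extremal}
Let $I$ be a bi-CM ideal of height $c\geq 3$ and degree $d\geq 3$. The following conditions are equivalent:
\begin{enumerate}
\item[{\em (a)}] $I$ is extremal;
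\item[{\em (b)}] $I\cong L_{c,d}$, or $c=d=3$ and $I\cong Q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Only (a)$\Rightarrow$(b) needs a proof. Assume that $I$ is extremal and $I\not\cong L_{c,d}$. Choose $F$ and $a$ as in Lemma~\ref{pivot}, and put $W=F-a$. Write the other last shifts containing $a$ as $F-g_v+v$, where $v$ runs over a set $\mathcal V$ of $m(a)-1\geq 1$ private variables. Then $F-g_v$ is the disjoint union of $U_v$ and $C_v$, and it contains $a$.

\medskip
\noindent
{\em Step 1. Signs and marks.} Call a $(d-1)$-subset $A$ of $W$ {\em positive} if $A+a$ is a generator, and {\em negative} if $(W\setminus A)+a$ is a minimal cover. For $v\in\mathcal V$ put
\[
A_v=U_v-a+g_v\ \text{ if } a\in U_v,\qquad A_v=U_v\ \text{ if } a\in C_v.
\]
We have the following two rules.
\begin{enumerate}
\item[(N)] If $a\in U_v$, then $A_v$ is negative and not positive, $g_v\in A_v$, and $A_v-g_v+t$ is positive for all $t\in W\setminus A_v$.
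\item[(P)] If $a\in C_v$, then $A_v$ is positive and not negative, $g_v\notin A_v$, and $A_v+g_v-s$ is negative for all $s\in A_v$.
\end{enumerate}
Indeed, in case (N) we have $W\setminus A_v=C_v$. The set $A_v+a=U_v+g_v$ misses the cover $C_v+v$, so $A_v$ is not positive. In case (P) the set $(W\setminus A_v)+a=C_v+g_v$ misses the generator $U_v+v$, so $A_v$ is not negative. All other assertions follow from Lemma~\ref{private}(b).

By Lemma~\ref{private}(c) the sets $A_v$ are pairwise distinct. We call them {\em marked}, and call $g_v$ the {\em mark} of $A_v$.

Let $p$ and $q$ be the numbers of $v\in\mathcal V$ in cases (N) and (P), so that $m(a)=p+q+1$. A generator containing $a$ lies in a last shift containing $a$. Hence it is contained in $F$, or it is one of the $p$ sets $U_v+v$ with $a\in U_v$. So there are exactly $q+1$ positive sets. In the same way there are exactly $p+1$ negative sets. Thus exactly one positive set and exactly one negative set are unmarked.

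Let $A_0$ be the unmarked negative set. We claim that it is also positive. The set $W\setminus A_0$ has only $c-1$ elements, so some generator $U$ is disjoint from it. As $(W\setminus A_0)+a$ is a cover, we have $a\in U$. If $U\subset F$, then $U=A_0+a$, and the claim holds. Otherwise $U=U_v+v$ with $a\in U_v$, and $A_v-g_v\subset A_0$. Since $A_0\neq A_v$, the claim then follows from (N).

We conclude that $A_0$ is the only set with both signs, and that every other set with a sign is marked. The number of sets with a sign is $m(a)<b$. Therefore {\em some $(d-1)$-subset of $W$ has no sign.}

\medskip
\noindent
{\em Step 2. Propagation of marks.} For $g\in W$, let $H_g$ be the bipartite graph on the $(d-1)$-subsets of $W$ with edges $\{A,A-g+t\}$, where $g\in A$ and $t\in W\setminus A$. Its vertices have degree $c-1$ or $d-1$, hence degree at least $2$. By (N) and (P), every neighbor in $H_g$ of a set with mark $g$ is $A_0$ or is marked with the opposite sign.

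Let $A$ have mark $g$, and suppose that $A$ is not adjacent to $A_0$ in $H_g$. We show that every neighbor $A'$ of $A$ has mark $g$. Assume that $A'$ has mark $g'\neq g$.

If $A$ is negative, then $A'=A-g+t$ is positive and $g'\notin A'$. The set $A-g+g'=A'+g'-t$ is positive by (N) for $A$, and negative by (P) for $A'$. If $A$ is positive, then $A'=A+g-s$ is negative and $g'\in A'$. The set $A+g-g'=A'-g'+s$ is negative by (P) for $A$, and positive by (N) for $A'$. In both cases we have found a neighbor of $A$ with both signs. It must be $A_0$, a contradiction.

Next let $H'$ be the graph obtained from $H_g$ by deleting $A_0$ and its neighbors. We show that $H'$ is connected. Removing $g$ from all sets identifies $H_g$ with the inclusion graph between the $(d-2)$-subsets and the $(d-1)$-subsets of $W-g$. If $g\notin A_0$, we also pass to complements in $W-g$. Since $c,d\geq 3$, in either case $H_g$ becomes the inclusion graph between the $k$-subsets and the $(k+1)$-subsets of a set with at least $k+2$ elements, where $k\geq 1$, and $A_0$ becomes a $k$-subset $Z$.

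Now $H'$ consists of the subsets not containing $Z$. It is the union, over $z\in Z$, of the inclusion graphs on the subsets avoiding $z$. Each of these graphs is connected, and any two of them share a $k$-subset. So $H'$ is connected.

It follows that if one vertex of $H'$ has mark $g$, then all vertices of $H'$ have mark $g$. Every neighbor of $A_0$ has a second neighbor, and that one lies in $H'$ because $H_g$ is bipartite. Then all vertices of $H_g$ would have a sign, contrary to Step~1. Hence {\em every set with mark $g$ is adjacent to $A_0$ in $H_g$.}

\medskip
\noindent
{\em Step 3. The pentagon.} By Step~2 every marked set has the form $A_0-s+t$ with $s\in A_0$ and $t\in W\setminus A_0$. Its mark is $t$ if it is negative, and $s$ if it is positive. Arrange the sets $A_0-s+t$ in an array with $d-1$ rows, indexed by $s$, and $c-1$ columns, indexed by $t$. The two rules now read as follows. If an entry is negative, then all other entries of its row are positive. If an entry is positive, then all other entries of its column are negative.

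At least one entry is marked, and there are at least two rows and two columns. So there is a positive entry, say in position $(s,t)$. For $s'\neq s$ and $t'\neq t$, the entry $(s',t)$ is then negative, $(s',t')$ is positive, and $(s,t')$ is negative. Thus all entries are marked, each row has exactly one negative entry, and each column has exactly one positive entry. Counting entries gives $(c-1)(d-1)=(d-1)+(c-1)$, and hence $c=d=3$.

We may write $W=\{1,2,3,4\}$ and $A_0=\{1,2\}$. We may assume that $\{1,3\}$ and $\{2,4\}$ are negative, with marks $3$ and $4$. Then $\{1,4\}$ and $\{2,3\}$ are positive, with marks $2$ and $1$. The four pairs $(U_v,C_v)$ with $v\in\mathcal V$ are therefore
\[
(\{a,1\},\{2,4\}),\quad (\{a,2\},\{1,3\}),\quad (\{1,4\},\{a,3\}),\quad (\{2,3\},\{a,4\}).
\]

Since $n(I)=10$, exactly one variable $z$ of the support lies outside $F\cup\mathcal V$. Since $b=6$ and $m(a)=5$, exactly one last shift avoids $a$. It also avoids the private variables in $\mathcal V$, so it is $W+z$, and $z$ is private. The set $U_z$ is not positive, because $U_z+a$ misses the cover $C_z+z$. It is not negative, because $C_z+a$ misses the generator $U_z+z$. Hence $U_z=\{3,4\}$.

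The five sets $U_v$ with $v\in\mathcal V+z$ are the edges of the cycle $a,1,4,3,2$. The generators $U_v+t$ supplied by Lemma~\ref{private}(b) are the five triples of consecutive vertices of this cycle. Together with the five sets $U_v+v$, they make up all ten generators of $I$. Thus $I\cong Q$.
\end{proof}

\section{Inseparable models of graphs with linear resolution and of bi-CM ideals}
\label{main}

We use the notion of separation from \cite{FGH} and \cite{HR}. A monomial ideal $I'\subset S[y]$ is a {\em separation} of the squarefree monomial ideal $I\subset S$ at $x_i$ if
\begin{enumerate}
\item[(i)] the substitution $y\mapsto x_i$ maps $I'$ onto $I$;
\item[(ii)] each of $x_i$ and $y$ divides a minimal generator of $I'$;
\item[(iii)] $y-x_i$ is regular on $S[y]/I'$.
\end{enumerate}
In this case $I'$ is squarefree, it has the same height and graded Betti numbers as $I$, and $n(I')=n(I)+1$. An ideal without a separation is {\em inseparable}. An inseparable ideal reached from $I$ by finitely many separations is an {\em inseparable model} of $I$.

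Graphs are finite and simple, with at least one edge and without isolated vertices. We apply the above terms to a graph $G$ through its edge ideal $I_G$. Two known facts will be used.
\begin{enumerate}
\item[(S1)] If $I'$ is obtained from $I$ by finitely many separations, then $(I')^\vee$ is obtained in this way from $I^\vee$. Moreover, $I$ is inseparable if and only if $I^\vee$ is inseparable \cite[Proposition 4.1]{HR}.
\item[(S2)] A graph is inseparable if and only if, for each vertex, the complement of the subgraph induced on its neighbors is connected \cite[Theorem 3.1]{ABHL}.
\end{enumerate}

Let $T$ be a tree with at least one edge. Deleting an edge $\{i,j\}$ splits the vertex set into two {\em halves} $H_{ij}\ni i$ and $H_{ji}\ni j$. A {\em weighting} $\alpha$ of $T$ assigns a positive integer $\alpha(H)$ to each half $H$. We define the graph $G_{T,\alpha}$ on the variables $x_{H,k}$, where $1\leq k\leq \alpha(H)$, by joining $x_{H,k}$ and $x_{H',l}$ if and only if $H\cap H'=\emptyset$.

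Put $p_H=\prod_kx_{H,k}$, and let $J_{T,\alpha}$ be the ideal generated by the monomials
\[
u_w=\prod_{H\not\ni w}p_H,\qquad w\in V(T).
\]
If all weights are $1$, we write $G_T$ and $J_T$. These are the generic graph and the generic ideal of \cite{HR} and \cite{N}.

\begin{Theorem}
\label{graphs}
{\em (a)} For each weighted tree $(T,\alpha)$, the graph $G_{T,\alpha}$ is inseparable and has a linear resolution, and $I_{G_{T,\alpha}}^\vee=J_{T,\alpha}$. The graph is Cohen-Macaulay if and only if all weights are $1$.

{\em (b)} Every graph with linear resolution has an inseparable model $G_{T,\alpha}$.

{\em (c)} Every inseparable graph with linear resolution is isomorphic to $G_{T,\alpha}$ for a weighted tree $(T,\alpha)$, which is unique up to isomorphism.
\end{Theorem}

\begin{proof}
(a) Let $A_{T,\alpha}$ be the matrix with one row for each edge $\{i,j\}$ of $T$ and one column for each vertex. The row of $\{i,j\}$ has entry $p_{H_{ij}}$ in column $i$, entry $-p_{H_{ji}}$ in column $j$, and zeros elsewhere. If column $w$ is deleted, the only non-zero term of the determinant matches each edge with its endpoint farther from $w$. So the maximal minors are the monomials $\pm u_w$.

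These monomials have no common factor. By the Hilbert-Burch theorem, $J_{T,\alpha}$ is Cohen-Macaulay of height $2$, and $A_{T,\alpha}$ is its minimal relation matrix. The variables $x_{H,k}$ and $x_{H',l}$ form a cover of $J_{T,\alpha}$ if and only if no vertex $w$ lies in $H\cap H'$. Hence $J_{T,\alpha}^\vee$ is the edge ideal of $G_{T,\alpha}$. By the Eagon-Reiner theorem it has a linear resolution, and it is Cohen-Macaulay if and only if all entries of $A_{T,\alpha}$ are linear.

The neighbors of $x_{H_{ij},k}$ are the variables $x_{H,l}$ with $H\subset H_{ji}$. One of them is $x_{H_{ji},1}$, which is adjacent to none of the others. So $G_{T,\alpha}$ is inseparable by (S2).

(b) Let $G$ have a linear resolution. Then $J=I_G^\vee$ is Cohen-Macaulay of height $2$. If $J$ has $m$ generators, its relation module is free of rank $m-1$. It has a basis of binomial relations $q_{ij}f_i-q_{ji}f_j$, where the $q_{ij}$ are non-constant squarefree monomials and $f_1,\ldots,f_m$ are the basis elements mapping to the generators. These $m-1$ relations are independent, so the pairs $\{i,j\}$ form a connected graph on $m$ vertices, that is, a tree $T$; compare \cite{BH1}.

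Put $\alpha(H_{ij})=\deg q_{ij}$, and map the variables of $p_{H_{ij}}$ bijectively to those of $q_{ij}$. This substitution sends $A_{T,\alpha}$ to the relation matrix of $J$, and so it sends $J_{T,\alpha}$ onto $J$. Up to renaming variables, it is a composition of steps which each identify two variables.

At every stage the maximal minors have no common factor, because they map to the generators of $J$. So the Hilbert-Burch complex is a minimal resolution at every stage. Modulo the difference $\ell$ of the two identified variables it reduces to the resolution of the next stage. The corresponding $\Tor_1$ thus vanishes, which means that $\ell$ is regular on the quotient ring. Both variables divide minimal generators, since all variables of $J_{T,\alpha}$ do. Hence each step undoes a separation. By (S1) and (a), $G_{T,\alpha}$ is an inseparable model of $G$.

(c) Existence follows from (b). An isomorphism $G_{T,\alpha}\to G_{T',\alpha'}$ matches the minimal vertex covers, and these are given by the monomials $u_w$. So it induces a bijection $V(T)\to V(T')$. The half $H$ is the set of all $w$ such that $x_{H,k}$ does not divide $u_w$. Therefore the bijection takes halves to halves and preserves the weights. Two vertices of a tree are adjacent if and only if exactly one half contains the first but not the second. So the bijection is an isomorphism of weighted trees.
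\end{proof}

The case in which all weights are $1$ is the theorem of Herzog and Rahimi. We can now give its form in arbitrary degree.

\begin{Theorem}
\label{maintheorem}
Let $c,d\geq 2$.

{\em (a)} Every bi-CM ideal $I$ of height $c$ and degree $d$ satisfies $n(I)\leq N(c,d)$. If equality holds, then $I$ is inseparable.

{\em (b)} Up to isomorphism, the extremal ideals of height $c$ and degree $d$ are the following, and no ideal is repeated within a case:
\begin{enumerate}
\item[{\em (i)}] for $d=2$, the ideals $I_{G_T}$, where $T$ is a tree with $c$ edges;
\item[{\em (ii)}] for $c=2$, the ideals $J_T$, where $T$ is a tree with $d$ edges;
\item[{\em (iii)}] for $c=d=3$, the ideals $L_{3,3}$ and $Q$;
\item[{\em (iv)}] in all other cases, the ideal $L_{c,d}$.
\end{enumerate}

{\em (c)} All inseparable bi-CM ideals of height $c$ and degree $d$ are extremal if and only if $c=2$ or $d=2$.
\end{Theorem}

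\begin{proof}
(a) The inequality is part of Theorem~\ref{bicmbound}. A separation of an extremal ideal would violate it.

(b) Let $d=2$. If $T$ has $c$ edges, then $I_{G_T}$ has height $c$ and involves $2c=N(c,2)$ variables. Conversely, an extremal ideal is inseparable by (a). So (i) follows from Theorem~\ref{graphs}, and (ii) follows from (i) by Alexander duality. Cases (iii) and (iv) are given by Proposition~\ref{arecm} and Theorem~\ref{extremal}. The ideals in (iii) are not isomorphic, since $L_{3,3}$ has six private variables and $Q$ has five.

(c) If $d=2$ or $c=2$, then Theorem~\ref{graphs} and (S1) show that every inseparable bi-CM ideal occurs in (i) or (ii). Let $c,d\geq 3$. The standard polarization of $(x_1,\ldots,x_c)^d$ is bi-CM of height $c$ and degree $d$. It is inseparable, as is every polarization of an Artinian monomial ideal \cite[Section 2]{AFL}. It involves $cd$ variables, so by (\ref{difference}) it is not extremal.
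\end{proof}

By Theorem~\ref{cmbound}(b), for $c\geq d$ the list in Theorem~\ref{maintheorem}(b) is also the complete list of Cohen-Macaulay squarefree monomial ideals of height $c$ and regularity at most $d$ with the largest possible number of variables. For $c<d$ we have not determined all cases of equality in Theorem~\ref{cmbound}(a).

\end{document}
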